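\documentclass[reqno]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{bigtheorem*}{Main Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{question*}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\MB}{\mathcal{M}_B}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\trop}{\mathrm{trop}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\mathrm{d}}

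\title{A monodromy theorem for hyperk\"ahler metrics on Betti moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every positive braid defines a Betti moduli space over the two-sphere with one puncture.
These spaces satisfy the weak geometric P=W conjecture, and they have been expected to be hyperk\"ahler, as wild character varieties are.
We find an obstruction that applies in every dimension.
If a smooth cluster variety with invertible exchange matrix carries a complete hyperk\"ahler metric whose K\"ahler potential grows at nearly the rate of Hitchin's, then its Donaldson--Thomas automorphism has entropy zero.
If the rate is exactly Hitchin's, the automorphism has finite order.
Consequently, infinitely many Betti moduli spaces, including that of the $(-2,3,7)$-pretzel knot, carry no such metric.
\end{abstract}

\maketitle

\tableofcontents

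\section*{Introduction}

Let $\MB$ be a smooth character variety of complex dimension $d$ over a Riemann surface.
Nonabelian Hodge theory equips $\MB$ with a complete hyperk\"ahler metric \cite{Hit87}, and this remains true with irregular singularities \cite{BB04}.
In a rotated complex structure, $\MB$ becomes a moduli space of Higgs bundles.
The geometric P=W conjecture \cite{KNPS15,Sim16} describes what the rotation does at infinity: it should identify the sphere of the Hitchin base with the dual boundary complex $\mathbb{D}\partial\MB$.
The weak form of the conjecture asks only that $\mathbb{D}\partial\MB\sim S^{d-1}$.

For tame character varieties, much is now known.
T.~Su proved the weak form in the very generic case \cite{Su23} and constructed log Calabi--Yau compactifications \cite{Su26}.
P.~Huang and T.~Su recently proved a corrected form of the full conjecture for reductive groups \cite{HS26}.

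The starting point of this article is \cite{Su21}, where the weak form is proved for the microlocal Betti moduli spaces
\[
\MB(\beta):=\mathcal{M}_L(\CC P^1,\{\infty\},\{(\Delta\beta\Delta)^{\circ}\}),\qquad \beta\in\Br_n^+,
\]
with $\Delta$ the half-twist and $L$ a generic microlocal monodromy.
Only special braids come from irregular singularities.
For the others, no moduli space of Higgs bundles is available.
Nevertheless, $\MB(\beta)$ has a sphere at infinity, and it has a cluster structure \cite{SW21}.
The closing remark of \cite[\S4]{Su21} expects a positive answer to the following.

\begin{question*}
Is $\MB(\beta)$ hyperk\"ahler for every positive braid $\beta$, as it is when $\beta$ comes from an irregular singularity?
\end{question*}

This asks whether the sphere at infinity always has a nonabelian Hodge theory behind it.
To make the question precise, we record how Hitchin's metric grows.
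For a smooth affine variety $M$ with generators $f_1,\dots,f_k$ of $\mathcal{O}(M)$, define the \emph{logarithmic height}
\[
\rho:=\log\big(e+\textstyle\sum_a|f_a|^2\big).
\]
Other generators change $\rho$ by a bounded factor.
By a \emph{hyperk\"ahler metric on $M$}, we mean one for which the given complex structure is one of the hyperk\"ahler complex structures.
A \emph{potential} is a smooth function $\varphi$ such that the corresponding K\"ahler form is $\omega=2i\partial\bar\partial\varphi$.
On a closed curve, Hitchin's metric has the energy of the harmonic metric as a potential, up to a constant factor \cite{Hit87}.
The energy is comparable to the square of the size of the eigenvalues of the Higgs field, hence to $\rho^2$ (see \cite[Thm.~B(1)]{HS26}).
With irregular singularities, the semi-flat picture of \cite{GMN10} predicts the same growth up to powers of $\log\rho$.

We show that the answer is negative for complete metrics with growth of this kind.

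\subsection*{Results}

Let $M$ be a smooth cluster variety without frozen variables, whose quiver is connected, has an invertible exchange matrix, and admits a reddening sequence (Definition~\ref{def:cluster}).
Such an $M$ has a Donaldson--Thomas automorphism $\tau$.
Denote its algebraic entropy by $h(\tau)=\lim_N\frac1N\log\deg\tau^N$.
The Betti moduli space of a positive braid knot with connected brick graph is of this form (Proposition~\ref{prop:Betti}).

\begin{bigtheorem*}
Let $M$ be as above. All inequalities below are required only outside a compact set.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $h(\tau)>0$, then there is $\epsilon>0$ such that $M$ has no complete hyperk\"ahler metric with a potential satisfying
\[
\rho^{2-\epsilon}\leq\varphi\leq\rho^{2+\epsilon}.
\]
\item If $M$ has a complete hyperk\"ahler metric with $(\log\rho)^{-C}\rho^2\leq\varphi\leq(\log\rho)^{C}\rho^2$, then $\deg\tau^N$ grows at most polynomially in $N$.
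\item If $M$ has a complete hyperk\"ahler metric with $C^{-1}\rho^2\leq\varphi\leq C\rho^2$, then $\tau$ has finite order.
\end{enumerate}
\end{bigtheorem*}

We do not assume a curvature bound, a symmetry, a fibration, or an asymptotic model.
We also do not assume that the parallel holomorphic symplectic form is algebraic.

\begin{corollary*}
Let $\beta$ be a positive braid word whose closure is a knot and whose brick graph is a tree other than $A_d$, $E_6$, $E_8$.
Then for some $\epsilon>0$, the space $\MB(\beta)$ has no complete hyperk\"ahler metric with a potential satisfying $\rho^{2-\epsilon}\leq\varphi\leq\rho^{2+\epsilon}$ near infinity.
This applies to $\beta=\sigma_1^3\sigma_2\sigma_1^{q}\sigma_2$ for every odd $q\geq7$.
\end{corollary*}

The three excluded types are the Betti moduli spaces of the torus knots $T(2,d+1)$, $T(3,4)$, $T(3,5)$, and these are wild character varieties.
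So among trees, such a metric can exist only where wild nonabelian Hodge theory already applies.
The growth condition is a hypothesis that we cannot remove; see Remark~\ref{rem:limits}.

Part (3) is a mathematical form of a prediction of Cecotti, Neitzke, and Vafa \cite{CNV10}.
They explain Zamolodchikov periodicity by the R-symmetry of a superconformal field theory; here it follows from the metric alone.
Parts (1) and (2) are analogues of Borel's monodromy theorem for variations of Hodge structure \cite{Sch73}.
In real dimension four, strong restrictions on complete hyperk\"ahler manifolds come from the classification of gravitational instantons \cite{SZ24}.
We know of no earlier obstruction that applies to the spaces $\MB(\beta)$ of higher dimension.

The strategy is as follows.
Averaging $\varphi$ over the compact tori of a cluster chart gives a convex function $u$ on $\RR^d$.
If the metric were torus invariant, the graph of $\nabla u$ would be a complex Lagrangian in $\CC^d$, as in special K\"ahler geometry \cite{Hit99}.
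In general this fails even to leading order, because the chart misses some divisors.
The main analytic step (Proposition~\ref{prop:defect}) finds a region in which it holds approximately.
We then rotate the graph by $e^{i\theta}$, $|\theta|\leq\pi/2$, and follow a ray.
The resulting surface stays in the good region and carries a positive, almost superharmonic function.
The two edges of the surface are matched by $\tau$.
So the functions for the iterates of $\tau$ glue, and a Harnack inequality bounds $\deg\tau^N$.

\subsection*{Organization}

In Section~\ref{sec:cluster}, we review the cluster structure of the Betti moduli spaces and give examples of positive entropy.
In Section~\ref{sec:average}, we introduce the averaged potential.
In Section~\ref{sec:MA}, we show that it almost solves a Monge--Amp\`ere equation in the good region.
In Section~\ref{sec:rotate}, we construct the almost superharmonic function.
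In Section~\ref{sec:main}, we prove the Main Theorem.

\section{Betti moduli spaces and cluster varieties}\label{sec:cluster}

This section collects the algebraic input.

\subsection{The Donaldson--Thomas automorphism}

\begin{definition}\label{def:cluster}
In this article, a \emph{cluster variety} is a smooth variety $M=\operatorname{Spec}\mathcal{A}$, where $\mathcal{A}$ is the cluster algebra over $\CC$ of a connected quiver without frozen vertices.
We require that the quiver admits a reddening sequence, and that its $d\times d$ exchange matrix $B=(b_{ij})$ has $\det B\neq0$.
\end{definition}

Fix a cluster $z_1,\dots,z_d$.
By the Laurent phenomenon, $T:=\{z_1\cdots z_d\neq0\}\subset M$ is the torus $(\CC^*)^d$.
Denote
\[
\Omega:=\sum_{i<j}b_{ij}\,\dd\log z_i\wedge\dd\log z_j,\qquad \hat y_i:=\prod_jz_j^{b_{ij}},\qquad \langle a,b\rangle:=a^TBb\quad(a,b\in\RR^d).
\]
The form $\Omega$ is invariant under mutations \cite{FG09}.
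A reddening sequence ends at a seed with $g$-vectors $-e_1,\dots,-e_d$ and exchange matrix $B$.
So it defines an automorphism $\tau$ of $M$, the \emph{Donaldson--Thomas automorphism}, which is independent of the initial seed \cite[Thm.~3.6]{GS18}.
By \cite{FZ07,DWZ10}, for the appropriate sign of $B$, we have
\begin{equation}\label{eqn:DT}
\tau^*\Omega=\Omega,\qquad \tau^*z_i=z_i^{-1}F_i(\hat y_1,\dots,\hat y_d),
\end{equation}
where each $F_i$ is a polynomial with constant term $1$.

For $0\neq f\in\mathcal{O}(M)$, let $f^{\trop}:\RR^d\to\RR$ be the support function of the Newton polytope of $f|_T$.
Put $\tau_{\trop}:=((\tau^*z_i)^{\trop})_{i}:\RR^d\to\RR^d$.
Mutations take monomial valuations to monomial valuations.
Hence $\tau_{\trop}$ is a bijection, and $(f\circ\tau^N)^{\trop}=f^{\trop}\circ\tau_{\trop}^N$ for all $N\in\mathbb{Z}$.

Define $\deg\tau^N$ to be the largest Euclidean norm of an exponent occurring in one of the $z_i\circ\tau^N$.
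Up to a factor $\sqrt d$, it equals $\max_{|x|\leq1}|\tau_{\trop}^Nx|$, which is submultiplicative.
So $h(\tau)$ is well defined, and
\begin{equation}\label{eqn:degree}
d^{-1/2}e^{Nh(\tau)}\leq\deg\tau^N\leq C^N.
\end{equation}

\subsection{Positive braid knots}

Let $\beta$ be a positive braid word on $n$ strands.
A \emph{brick} is a pair of consecutive occurrences of one generator $\sigma_i$.
The \emph{brick graph} has the bricks as vertices.
Two bricks are joined if they share a crossing, or if they belong to adjacent generators and interlace.

\begin{proposition}\label{prop:Betti}
Suppose the closure of $\beta$ is a knot and the brick graph is connected.
Then $\MB(\beta)$ is a cluster variety of dimension $d=\ell(\beta)-n+1$, and its quiver is an orientation of the brick graph.
\end{proposition}

\begin{proof}
This combines known results.
By \cite[\S3]{Su21}, $\MB(\beta)$ is smooth and connected, and it is a fiber of the microlocal monodromy $X(\Delta\beta;w_0)\to(\CC^*)^{n-1}$.
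The variety $X(\Delta\beta;w_0)$ is the locus in $\mathbb{A}^{\ell(\beta)}$ where the braid matrix of $\beta$ has nonzero principal minors.
Up to a torus factor, it is a double Bott--Samelson cell.
By \cite[Thms.~1.1--1.3]{SW21} (see also \cite{GSW20}), its coordinate ring is the cluster algebra of the brick quiver with these $n-1$ minors frozen, and the quiver has a reddening sequence.

The minors determine the microlocal monodromy and conversely.
Since the permutation of $\beta$ is an $n$-cycle, the diagonal torus permutes the fibers transitively.
So $\MB(\beta)$ is the locus where all frozen variables are $1$, and its coordinate ring is the cluster algebra without frozen variables.
Finally, $B$ is the intersection form of the fiber surface of a knot, so it is unimodular.
\end{proof}

The next lemma is a special case of \cite{IK24}. We include the short proof.

\begin{lemma}\label{lem:tree}
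If the quiver of a cluster variety is a tree other than $A_d$, $E_6$, $E_8$, then $h(\tau)>0$.
\end{lemma}

\begin{proof}
As $\det B\neq0$, the tree has a perfect matching.
This excludes $D_d$, $E_7$ and the affine Dynkin trees.
So its adjacency matrix has a positive eigenvector $(c_i)$ with eigenvalue $\nu>2$.
After mutations at sinks, we may assume that the orientation is bipartite.
Then $\tau$ mutates at one class of vertices, and then at the other.
Iterating, we obtain cluster variables $z_i^{(k)}$, for $i$ in the class $k\bmod 2$, with
\[
z_i^{(k+2)}=\tau^*z_i^{(k)},\qquad z_i^{(k+1)}z_i^{(k-1)}=1+\textstyle\prod_{l\sim i}z_l^{(k)}.
\]
The numbers $f_k:=\sum_ic_i(z_i^{(k)})^{\trop}(x)$ then satisfy $f_{k+1}+f_{k-1}\geq\nu f_k$.
Choose $x$ with $f_1>f_0>0$.
By induction, $f_{k+1}\geq(\nu-1)f_k$ for all $k\geq1$.
\end{proof}

\begin{example}\label{ex:pretzel}
For odd $q$, the closure of $\sigma_1^3\sigma_2\sigma_1^q\sigma_2$ is the $(-2,3,q)$-pretzel knot.
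The brick graph is the tree with three arms of lengths $1$, $2$, $q-1$.
It is $E_6$ for $q=3$ and $E_8$ for $q=5$, and Lemma~\ref{lem:tree} applies for $q\geq7$.
The lemma also applies to $\sigma_1^3\sigma_2^2\sigma_1^2\sigma_2^3$, where $d=8$ and the tree has two trivalent vertices.
\end{example}

\section{The averaged potential}\label{sec:average}

From now on, $M$ is a cluster variety, and $g$ is a complete hyperk\"ahler metric on $M$ with a proper potential $1\leq\varphi\leq C\rho^C$.
The symbol $\Delta$ now denotes the Laplacian of $g$.

\subsection{Three inequalities}

On $T$, write $\log z=x+i\vartheta$ and $\Log z:=x$.
Fix a smooth radial probability density $\varrho$ supported in the unit ball of $\RR^d$.
Define the \emph{averaged potential} and its Hessian by
\begin{equation}\label{eqn:u}
u(x):=(2\pi)^{-d}\int\varphi(e^{x'+i\vartheta})\,\varrho(x-x')\,\dd x'\dd\vartheta,\qquad H:=D^2u.
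\end{equation}
View $a\in\RR^d$ as the vector field $a\cdot\partial_x$.
Then $g(a,a)=(a\cdot\partial_x)^2\varphi+(a\cdot\partial_\vartheta)^2\varphi$.
So $H(a,a)$ is the average of $g(a,a)$, and $H>0$.

\begin{lemma}\label{lem:normalize}
After multiplying $g$ by a positive constant, $\Omega$ extends to a parallel holomorphic symplectic form on $M$, and $\operatorname{Re}\Omega$ is one of the K\"ahler forms of $g$.
\end{lemma}

\begin{proof}
Let $\Omega'=\sum_{i<j}b'_{ij}(z)\,\dd\log z_i\wedge\dd\log z_j$ be the parallel holomorphic symplectic form.
The average of $|b'_{ij}|$ is at most $H_{ii}+H_{jj}$, which grows polynomially in $x$.
So the nonconstant Laurent coefficients of $b'_{ij}$ vanish.
In the chart obtained by mutation at $i$, the form $\Omega'$ has no residue along $\{\hat y_i=-1\}$.
This means that the $i$-th row of $(b'_{ij})$ is $c_i$ times that of $B$, for some $c_i\in\CC$.
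By skew-symmetry and connectedness, all $c_i$ equal one number $c$.
Now replace $g$ by $g/|c|$.
\end{proof}

We always \textbf{assume} this normalization.
Then the volume form on $T$ is a constant multiple of $\dd x\,\dd\vartheta$.
If $\varphi$ is a normalized potential, then so is $\varphi\circ\tau^j$, by (\ref{eqn:DT}).

\begin{lemma}\label{lem:inequalities}
We have $\Delta\varphi=d$. For some $C=C(d)$, we have
\begin{equation}\label{eqn:three}
|\nabla\varphi|^2\leq C\varphi,\qquad \nabla u\cdot H^{-1}\nabla u\leq Cu,\qquad H(a,a)+H(b,b)\geq2|\langle a,b\rangle|.
\end{equation}
\end{lemma}

\begin{proof}
The identity is the trace of $\omega=2i\partial\bar\partial\varphi$.
Given $q\in M$, put $R^2=\varphi(q)$.
The function $\varphi+\frac d2(R^2-s^2)$ is positive and harmonic on the ball of radius $R$ about $(q,0)$ in $M\times\RR_s$.
As $g$ is complete and Ricci-flat, the Cheng--Yau gradient estimate \cite{CY75} gives the first inequality.
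Hence $|a\cdot\partial_x\varphi|\leq(C\varphi\,g(a,a))^{1/2}$.
Averaging and applying Cauchy--Schwarz gives the second.
The third is the average of $2|\operatorname{Re}\Omega(a,b)|\leq g(a,a)+g(b,b)$.
\end{proof}

Recall the \emph{Williamson normal form} of a positive quadratic form $A$ on $\RR^d$.
There are linear Darboux coordinates $(q_l,q'_l)_{l=1}^{d/2}$ for $\langle\,,\rangle$, and numbers $h_l>0$, such that
\[
A=\textstyle\sum_lh_l(q_l^2+q_l'^2),\qquad \prod_lh_l^2=\det A/\det B.
\]
For $A=H$, the third inequality in (\ref{eqn:three}) says that every $h_l\geq1$.
In particular, $\det H\geq\det B$.

\subsection{Moderate sequences}

\begin{definition}
A \emph{moderate sequence} is a sequence of pairs $(L,\varphi)$, with $L\to\infty$ and $\varphi$ a potential as above, such that for every $\epsilon>0$ and all large $L$,
\[
L^{-\epsilon}\rho^{2-\epsilon}\leq\varphi\leq L^{\epsilon}\rho^{2+\epsilon}\quad\text{on }M.
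\]
\end{definition}

A moderate sequence remains moderate if $L$ is replaced by any number in $[L^{1/2},L^2]$.
It also remains moderate if $\varphi$ is replaced by $\varphi\circ\tau^j$ with $|j|=o(\log L)$, because $C^{-|j|}\rho\leq\rho\circ\tau^j\leq C^{|j|}\rho$.

\begin{notation}
Fix a moderate sequence.
We write $a\lesssim b$ if $a\leq L^{o(1)}b$.
A quantity is \emph{bounded} if it is $\lesssim1$, and \emph{negligible} if it is at most $\exp(-L^{1/3-o(1)})$.
All statements are made for large $L$, and all auxiliary data may depend on $L$.
So the estimates are uniform in those data, as one sees by making the worst choice for each $L$.
\end{notation}

In \emph{rescaled units}, we replace $g,\Omega,\varphi$ by $g/L^2,\Omega/L^2,\varphi/L^2$, and $u(x)$ by $u(Lx)/L^2$.
We put $X:=L^{-1}\Log z$, and we multiply the volume by the constant which makes its push-forward under $X$ the Lebesgue measure.
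Lemma~\ref{lem:inequalities} is unchanged, and each $X_i$ is subharmonic on $M$.
We use rescaled units until the end of Section~\ref{sec:MA}.

\begin{lemma}\label{lem:tropical}
Let $K\geq1$ be bounded.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The function $u$ is superlinear. For $|x|\leq L$, we have $|x|^2\lesssim u(x)\lesssim|x|^2+L^{-2}$ and $|\nabla u(x)|\lesssim|x|+L^{-1}$.
\item On $\{|X|\leq K\}$, we have $|\varphi-u(X)|\leq L^{-1/2}$ outside a set of negligible volume.
\item There are a bounded $K'$ and a constant $c>0$ such that $X_i\leq K'$ on $\{\varphi\leq K\}$, and
\[
\vol\{\varphi\leq K,\ X_i\leq-K'-s\}\leq e^{-cL(1+s)}\qquad(s\geq0).
\]
In particular, $\vol\{\varphi\leq K\}\lesssim1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue in the original units.

(1). Regular functions are Laurent polynomials, so $\rho\leq C(1+|x|)$ on $T$.
By (\ref{eqn:DT}) and the sub-mean value property of $\log|F_i|$, the average of $\log|\tau^*z_i|$ over $\Log^{-1}(x)$ is at least $-x_i$.
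The average of $\log|z_i|$ is $x_i$.
So the average of $\rho$ is at least $|x|/C$.
This gives the bounds on $u$, and convexity gives the bound on $\nabla u$.

(2). Let $U(x)$ be the maximum of $\varphi$ on $\Log^{-1}(x)$.
It is convex, and $0\leq U\lesssim L^2$ for $|x|\leq3KL$.
So its Lipschitz constant on $\{|x|\leq2KL\}$ is at most some $\ell\lesssim L$.
Fix $|x|\leq KL$, and consider
\[
\zeta\mapsto(\varphi(e^{x+\zeta})-U(x))/\ell
\]
on a fixed large ball of $\CC^d$.
This function is plurisubharmonic and bounded above by a constant.
It vanishes somewhere on $Z_0:=[-1,1]^d+i[-\pi,\pi]^d$.
By uniform exponential integrability \cite[Thm.~4.4.5]{Hor90}, we get
\[
\int_{Z_0}e^{c(U(x)-\varphi(e^{x+\zeta}))/\ell}\leq C.
\]
It follows that $|u(x)-U(x)|\lesssim L$.
It also follows that $|\varphi-u\circ\Log|\leq L^{3/2}$ on $x+Z_0$, outside a set of measure $\exp(-L^{1/2-o(1)})$.
Now sum over $L^{O(1)}$ unit boxes.

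(3). On $\{\varphi\leq KL^2\}$ we have $\rho\lesssim L$, which bounds $X_i$ from above.
For small $c$ and large $C$, we have
\[
\int_M|z_i|^{-c}e^{-C\rho}\,|\Omega^{d/2}|^2<\infty,
\]
as one sees on a log resolution of a compactification.
The volume bound follows by Chebyshev's inequality.
\end{proof}

\section{The Monge--Amp\`ere equation at admissible points}\label{sec:MA}

A torus-invariant hyperk\"ahler potential satisfies $\det H=\det B$.
Our $u$ is only a subsolution, and it may have corners at large scale.
In this section, we show that the excess is small in the following region.

\begin{definition}
Let $\alpha>0$. A point $x\in\RR^d$ is \emph{$\alpha$-admissible} if there is $s\in\RR$ with $|s|\leq L^{\alpha}$ such that every component of $\nabla u(x)+sBx$ is at least $L^{-\alpha}$.
\end{definition}

Here is the reason for the definition.
Formally, $\varphi=u(X)$ gives
\[
d=\nabla u\cdot\Delta X+\textstyle\sum_{i,j} H_{ij}\nabla X_i\cdot\nabla X_j.
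\]
The measures $\Delta X_i$ are positive, and $(BX)\cdot\Delta X=0$ because $\Omega$ has no poles.
So at admissible points the first term on the right is nonnegative, and this bounds $H$ from above.

\subsection{Touching by paraboloids}

\begin{proposition}\label{prop:touch}
There is $\alpha=\alpha(d)>0$ with the following property.
Let $x_0$ be bounded and $\alpha$-admissible.
Let $A$ be a symmetric matrix with eigenvalues in $[L^{-\alpha},L^{\alpha}]$, and suppose that
\[
u(x_0+a)\geq u(x_0)+\nabla u(x_0)\cdot a+\tfrac12A(a,a)\qquad\text{for }|a|\leq L^{-\alpha}.
\]
Then $\det A\leq(1+L^{-\alpha})\det B$.
\end{proposition}

\begin{proof}
The constants $C$ in exponents depend only on $d$, and $\alpha$ is chosen small in terms of them.

\smallskip
\noindent\emph{Step 1: Smoothing $X$.}
Choose a bounded $K$ with $u\leq K-2$ on the unit ball about $x_0$.
Apply Lemma~\ref{lem:tropical}(3) at the level $K+3$, and enlarge $K'$ so that $K'\geq|x_0|+1$.
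By Lemma~\ref{lem:inequalities}, cutoff functions of $\varphi$ have bounded gradient and Laplacian.
The function $K'+1-X_i$ is positive and superharmonic on $\{\varphi<K+3\}$.
So the logarithmic Caccioppoli inequality and integration by parts give
\begin{equation}\label{eqn:energy}
\int_{\{\varphi\leq K+2\}}\frac{|\nabla X_i|^2}{(K'+1-X_i)^2}\lesssim1,\qquad \int_{\{\varphi\leq K+2\}}\Delta X_i\lesssim1.
\end{equation}
Let $\Theta$ be a cutoff function of $\varphi$, equal to $1$ on $\{\varphi\leq K+1\}$ and to $0$ on $\{\varphi\geq K+2\}$.
Define
\[
Y_i:=\Theta\max(X_i,-K').
\]
Then $Y$ is Lipschitz with compact support, and $\|Y\|_\infty+\|\nabla Y\|_2\lesssim1$.

By the spectral theorem, $\int_0^\infty\|Y-e^{t\Delta}Y\|_2^2\,t^{-2}\dd t=C\|\nabla Y\|_2^2$.
So we can choose $t$ with $L^{1/4}\leq-\log t\leq2L^{1/4}$ such that $\tilde Y:=e^{t\Delta}Y$ satisfies the first of the bounds
\begin{equation}\label{eqn:heat}
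\|Y-\tilde Y\|_2\lesssim L^{-1/8}t^{1/2},\qquad \|\tilde Y\|_\infty+\|\nabla\tilde Y\|_2\lesssim1,\qquad \|\nabla\tilde Y\|_\infty+\|\Delta\tilde Y\|_2\lesssim t^{-1/2}.
\end{equation}
The others are standard for the heat flow on a complete manifold with $\operatorname{Ric}\geq0$; see \cite[\S4.7]{BGL14}.
Note that a negligible quantity remains negligible after multiplication by a fixed power of $1/t$.

Let $F$ be a smooth function with bounded first two derivatives, which is constant on $[K+2,\infty)$.
Then $|e^{t\Delta}F(\varphi)-F(\varphi)|\leq t\sup|\Delta F(\varphi)|\lesssim t$.
We use this twice.

First, choose $F$ with $F(s)=s$ for $s\leq K$, with $F(s)\geq s$ for $s\leq K+1$, and with $F(s)\geq\sup u(Y)$ for $s\geq K+1$.
By Lemma~\ref{lem:tropical}, $u(Y)\leq F(\varphi)+L^{-1/2}$ outside a set of negligible volume.
Jensen's inequality gives $u(\tilde Y)\leq e^{t\Delta}u(Y)$.
Together with Markov's inequality, this shows that
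\begin{equation}\label{eqn:Jensen}
u(\tilde Y)\leq\varphi+2L^{-1/2}\quad\text{on }\{\varphi\leq K\},\text{ outside a set of negligible volume}.
\end{equation}

Second, let $0\leq\chi\leq1$ be supported in $\{\varphi\leq K\}$.
Comparing $\chi$ with a cutoff function of $\varphi$, we get $e^{t\Delta}\chi\lesssim t$ on $\{\varphi\geq K+1\}$.
The negative part of the measure $\Delta Y_i$ is supported there and has bounded mass.
Hence
\begin{equation}\label{eqn:positive}
\int\chi\,\Delta\tilde Y_i=\int(e^{t\Delta}\chi)\,\Delta Y_i\geq-L^{-1}.
\end{equation}

\smallskip
\noindent\emph{Step 2: Two identities survive the smoothing.}
Let $\chi=G(\tilde Y,\varphi)$ be supported in $\{\varphi\leq K\}$, where $0\leq G\leq1$ and $\|G\|_{C^2}\leq L^{C\alpha}$.
By (\ref{eqn:heat}),
\begin{equation}\label{eqn:product}
\|Y-\tilde Y\|_2\,\big(\|\nabla\chi\|_\infty+\|\Delta\chi\|_2\big)\lesssim L^{C\alpha-1/8}.
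\end{equation}
Let $\{\,,\}$ be the Poisson bracket of $\operatorname{Re}\Omega$.
The brackets $\{X_i,X_j\}$ are constant on $T$; up to sign, they are the entries of $B^{-1}$.
We claim that
\begin{equation}\label{eqn:identities}
\int\chi\,\big(\{\tilde Y_i,\tilde Y_j\}-\{X_i,X_j\}\big)=O(L^{-1/9}),\qquad \int\chi\,(B\tilde Y)\cdot\Delta\tilde Y=O(L^{-1/9}).
\end{equation}

Put $W:=Y-\tilde Y$.
On the support of $\chi$, we have $Y=X$ outside a set of negligible volume.
So the first claim follows from (\ref{eqn:product}) and the identity
\[
\int\chi\big(\{Y_i,Y_j\}-\{\tilde Y_i,\tilde Y_j\}\big)=\int W_i\{Y_j,\chi\}-\int W_j\{\tilde Y_i,\chi\}.
\]

For the second claim, put $V(Y):=\sum b_{ij}Y_j\nabla Y_i$, so that $\operatorname{div}V(\tilde Y)=(B\tilde Y)\cdot\Delta\tilde Y$.
We have
\[
V(Y)-V(\tilde Y)=\textstyle\sum b_{ij}(W_j\nabla Y_i-W_i\nabla\tilde Y_j)+\nabla\big(\sum b_{ij}W_i\tilde Y_j\big).
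\]
By (\ref{eqn:product}), we may replace $V(\tilde Y)$ by $V(Y)$ in $\int\nabla\chi\cdot V(\tilde Y)$.
By (\ref{eqn:energy}), Lemma~\ref{lem:tropical}(3) and Cauchy--Schwarz, the $L^1$ norm of $V(Y)-V(X)$ on $\{\varphi\leq K\}$ is negligible.
So it remains to bound the distributional divergence of $V(X)$.

Consider the regulator form $\eta:=\sum b_{ij}\log|z_j|\,\dd\arg z_i$ of the $K_2$-class of \cite{FG09}.
Work on a log resolution of $M\setminus T$, with local equations $w_a$ for the components of the divisor.
There $\Omega$ is regular, so it has no term $\dd\log w_a\wedge\dd\log w_b$.
Therefore
\[
\eta=\textstyle\sum_a(\log|g_a|\,\dd\arg w_a-\log|w_a|\,\dd\arg g_a)+(\text{smooth}),
\]
where $g_a$ is a unit and $\dd\log g_a|_{w_a=0}$ is the residue of $\Omega$.
The residue vanishes, so $g_a$ is constant on $\{w_a=0\}$.
Thus $\dd\eta=-\operatorname{Im}\Omega+\sum_Dc_D[D]$ on $M$, where $D$ runs over the components of $M\setminus T$ and the constants $c_D$ depend only on $M$.
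Wedge this with $\omega^{d-1}$, which kills $\operatorname{Im}\Omega$.
In rescaled units, we obtain $|\operatorname{div}V(X)|\leq CL^{-1}\sum_i\Delta X_i$ as measures.
By (\ref{eqn:energy}), this proves (\ref{eqn:identities}).

\smallskip
\noindent\emph{Step 3: The maximum principle.}
Suppose that $\det A>(1+L^{-\alpha})\det B$.
Put
\[
\kappa:=\frac{L^{-\alpha}}{10d},\qquad r:=L^{-4\alpha},\qquad \gamma:=\frac{\kappa L^{-\alpha}r^2}{20},
\]
\[
\psi(x_0+a):=u(x_0)+\nabla u(x_0)\cdot a+\tfrac12(1-\kappa)A(a,a).
\]
Let $s$ be as in the definition of admissibility for $x_0$.
For $|x-x_0|\leq r$, all components of $\nabla\psi(x)+sBx$ are nonnegative.
For $r/2\leq|x-x_0|\leq r$, we have $u-\psi>2\gamma$.

Let $\zeta$ be a cutoff function on $\RR^d$, equal to $1$ for $|x-x_0|\leq r/2$ and to $0$ for $|x-x_0|\geq r$.
Let $\xi$ be a smooth nondecreasing function, equal to $0$ on $(-\infty,0]$ and to $1$ on $[\gamma/2,\infty)$.
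Define
\[
f:=\psi(\tilde Y)-\varphi+\gamma,\qquad \chi:=\zeta(\tilde Y)\,\xi(f).
\]
Then $\chi$ is as in Step 2.
By (\ref{eqn:Jensen}), $\xi(f)\nabla(\zeta(\tilde Y))$ vanishes outside a set of negligible volume.
Since $\xi'\geq0$, we obtain
\begin{equation}\label{eqn:upper}
\int\chi\,\Delta f=-\int\nabla\chi\cdot\nabla f\leq L^{-1}.
\end{equation}
By Lemma~\ref{lem:tropical}(2) and (\ref{eqn:heat}), $\chi=1$ on at least half of the set $\{|X-x_0|\leq\gamma^2\}$.
So $\int\chi\geq L^{-C\alpha}$.

On the other hand,
\[
\Delta f=(\nabla\psi(\tilde Y)+sB\tilde Y)\cdot\Delta\tilde Y-s(B\tilde Y)\cdot\Delta\tilde Y+(1-\kappa)\textstyle\sum A_{ij}\nabla\tilde Y_i\cdot\nabla\tilde Y_j-d.
\]
Integrate this against $\chi$.
By (\ref{eqn:positive}) and (\ref{eqn:identities}), the first two terms contribute at least $-L^{C\alpha-1/9}$.
For the third, put $A$ in Williamson normal form, with signs chosen so that $\{q_l(X),q'_l(X)\}=1$.
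As $\operatorname{Re}\Omega$ is a K\"ahler form of $g$,
\[
\textstyle\sum A_{ij}\nabla\tilde Y_i\cdot\nabla\tilde Y_j=\sum_lh_l\big(|\nabla q_l(\tilde Y)|^2+|\nabla q'_l(\tilde Y)|^2\big)\geq2\sum_lh_l\{q_l(\tilde Y),q'_l(\tilde Y)\}.
\]
The inequality of arithmetic and geometric means gives $2\sum h_l\geq d(\det A/\det B)^{1/d}\geq d(1+5\kappa)$.
Using (\ref{eqn:identities}) again, we find
\[
\int\chi\,\Delta f\geq d\kappa\int\chi-L^{C\alpha-1/9}.
\]
For small $\alpha$, this contradicts (\ref{eqn:upper}).
\end{proof}

\subsection{The integrated equation}

\begin{proposition}\label{prop:defect}
There is $\delta=\delta(d)\in(0,1)$ such that, for every bounded $K$,
\[
\int_{\{|x|\leq K,\ x\text{ is }\delta\text{-admissible}\}}(\det H-\det B)\,\dd x\lesssim L^{-10\delta}.
\]
\end{proposition}

\begin{proof}
Put $r:=L^{-20\delta}$.
Finitely many powers $r^C$ occur below, with $C=C(d)$.
We choose $\delta$ so small that all of them exceed $L^{-\alpha}$.

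Let $v$ be the Legendre transform of $u$.
It is smooth and convex, and its gradient is bounded on bounded sets.
Let $\mathcal{G}$ be the image under $\nabla u$ of the domain of integration.
The integral equals
\[
\int_{\mathcal{G}}(1-\det B\det D^2v)\,\dd p,
\]
and the integrand lies in $[0,1]$ everywhere.

\smallskip
\noindent\emph{Step 1: Good cubes.}
Cover $\mathcal{G}$ by the cubes of a grid of side $r$ that meet it.
Call a cube \emph{good} if $\nabla v$ oscillates by at most $r^{1/2}$ on its triple.
For a convex function, this oscillation is at most $Cr^{1-d}\int\tr D^2v$, where the integral is over a fixed multiple of the cube.
The integral of $\tr D^2v$ over a bounded set is bounded.
So the other cubes have total volume $\lesssim r^{1/2}=L^{-10\delta}$, and we discard them.
If $p$ lies in the triple of a good cube, then $\nabla v(p)$ is $2\delta$-admissible.

We restate Proposition~\ref{prop:touch} for such a point $p$.
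Suppose that $v-w$ attains its maximum over a ball of radius $r^C$ at the center $p$, and that $\|w\|_{C^3}\leq r^{-C}$ on this ball.
Then $D^2w(p)>0$, and for $\kappa=r^{C'}$,
\begin{equation}\label{eqn:viscosity}
\det(D^2w(p)+\kappa I)\det B\geq1-r.
\end{equation}
Indeed, on a ball whose radius is a power of $r$, the function $v$ is touched from above at $p$ by a paraboloid with Hessian $D^2w(p)+\kappa I$.
The Legendre transform of this paraboloid touches $u$ from below at $\nabla v(p)$, again on a ball whose radius is a power of $r$.
So Proposition~\ref{prop:touch} applies with $A=(D^2w(p)+\kappa I)^{-1}$.

\smallskip
\noindent\emph{Step 2: Mollification.}
Let $v_s$ be the mollification of $v$ at scale $s:=r^3$.
We claim that
\begin{equation}\label{eqn:mollified}
\det B\det D^2v_s\geq1-Cr\quad\text{on the double of each good cube}.
\end{equation}
Fix a point $p_0$ there.
The matrix $G:=D^2v_s(p_0)+s^{2d}I$ has eigenvalues in $[s^{2d},s^{-2}]$.
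Put
\[
\mathcal{L}:=\tr(G^{-1}D^2),\qquad c:=d(1-2r)(\det G\det B)^{-1/d},\qquad q(p):=\tfrac{c}{2d}G(p-p_0,p-p_0),
\]
so that $\mathcal{L}q=c$.
Take $\kappa$ to be a high power of $r$ in (\ref{eqn:viscosity}).
By the inequality of arithmetic and geometric means, no function $w$ as in Step 1 can then satisfy $\mathcal{L}w=c$.

Use linear coordinates in which $\mathcal{L}$ is the Euclidean Laplacian.
Their distortion is at most $r^{-C}$, and $f:=v-q$ is $r^{-C}$-Lipschitz.
Consider a ball of radius $s_1$, a high power of $r$, whose center lies within distance $s$ of $p_0$ in the original coordinates.
Let $h$ be the harmonic function with the boundary values of $f$.
By the previous paragraph, applied to $w=q+h$, the maximum of $f-h$ is attained within distance $s_1^5$ of the boundary.
There the Poisson formula gives $|f-h|\leq r^{-C}(s_1\cdot s_1^5)^{1/2}$.
So the value of $f$ at the center exceeds its spherical mean by at most $r^{-C}s_1^3$, where $C$ does not depend on $s_1$.

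The same inequality then holds at $p_0$ for the mollification of $f$, whose third derivatives are at most $r^{-C}$.
By Taylor's formula, $\mathcal{L}v_s(p_0)\geq c-r^{-C}s_1\geq c-r$.
But $\mathcal{L}v_s(p_0)\leq d$.
Hence $\det G\det B\geq1-Cr$.
Since $\det G-\det D^2v_s(p_0)\leq Cs^2$, we obtain (\ref{eqn:mollified}).

\smallskip
\noindent\emph{Step 3: Weak continuity.}
Let $0\leq\zeta\leq1$ be equal to $1$ on the good cubes and supported in their doubles, with $|D^2\zeta|\leq Cr^{-2}$.
The cofactor matrix of a Hessian is divergence-free, so
\[
\int\zeta\,(\det D^2v-\det D^2v_s)=\int_0^1\!\!\int(v-v_s)\tr\big(\operatorname{cof}D^2(av+(1-a)v_s)\,D^2\zeta\big)\,\dd p\,\dd a.
\]
For a convex function $w$ with bounded gradient, $\int\det(I+D^2w)$ is bounded on bounded sets.
Hence so is $\int|\operatorname{cof}D^2w|$.
The right side is therefore $\lesssim s/r^2=r$ in absolute value.
By (\ref{eqn:mollified}), the good cubes contribute $\lesssim r$.
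\end{proof}

\section{Rotating the graph of the gradient}\label{sec:rotate}

In this section, we derive a scalar differential inequality from Proposition~\ref{prop:defect}.
We return to the original units.

\subsection{A family of surfaces}

Put $y:=B^{-1}\nabla u(x)$ and $Z:=x+iy$.
Let $\Sigma\subset\CC^d$ be the set of these points $Z$, and view $H$ as a metric on $\Sigma$.
Extend $\langle\,,\rangle$ to a complex bilinear form.
For tangent vectors $a,b$ of $\Sigma$, we have $\langle\dd x(a),\dd y(b)\rangle=H(a,b)$, which is symmetric.
So the $2$-form
\[
E(a,b):=\langle\dd Z(a),\dd Z(b)\rangle=\langle\dd x(a),\dd x(b)\rangle-\langle\dd y(a),\dd y(b)\rangle
\]
is real.
It vanishes exactly when all the numbers $h_l$ of $H$ equal $1$.

For $|\theta|\leq\pi/2$, write $e^{i\theta}Z=P+iQ$. Then
\begin{equation}\label{eqn:Q}
BQ=\cos\theta\,\nabla u(x)+\sin\theta\,Bx.
\end{equation}
For $|\theta|<\pi/2$, the right side is a proper, strictly monotone map of $x$ with invertible derivative.
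For $\theta=\pm\pi/2$, it is linear and invertible.
So $Q:\Sigma\to\RR^d$ is a diffeomorphism for each $\theta$.

Fix $m\in\mathfrak{m}:=[\frac1{8d},2]^d$, and put $\mu:=B^{-1}m$.
Consider the surface in $\Sigma$, parametrized by $\lambda>0$ and $|\theta|\leq\pi/2$, which is defined by
\[
Q=\lambda\mu.
\]
On it, put $r:=\langle P,\mu\rangle$.
We have
\[
\lambda r=\langle x,y\rangle=x\cdot\nabla u,\qquad \partial_\lambda r=\langle\partial_\lambda P,\partial_\lambda Q\rangle=H(\partial_\lambda x,\partial_\lambda x)>0.
\]
So $(r,\theta)$ are also coordinates on the surface.
Subscripts will denote derivatives in these coordinates.
Where $r>0$, define
\[
t:=\log r,\quad v:=\lambda/r,\quad e:=E(Z_r,Z_\theta),\quad A:=\langle P,P_r\rangle,\quad S:=H(x_\theta,x_\theta)-r^2H(x_r,x_r).
\]

\begin{lemma}\label{lem:surface}
We have
\[
A=-\lambda_\theta+e\sin2\theta,\qquad r\,v_{tt}=A_\theta-S_r+2e\cos2\theta,\qquad -2r|e|\leq S\leq H(x_\theta,x_\theta).
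\]
\end{lemma}

\begin{proof}
Write $e^{i\theta}Z_r=P_1+iQ_1$ and $e^{i\theta}Z_\theta=P_2+iQ_2$. Explicitly,
\[
P_1=P_r,\qquad Q_1=\lambda_r\mu,\qquad P_2=P_\theta+\lambda\mu,\qquad Q_2=\lambda_\theta\mu-P.
\]
Note that $\langle P_r,\mu\rangle=1$ and $\langle P_\theta,\mu\rangle=0$.
The imaginary and real parts of $\langle P_1+iQ_1,P_2+iQ_2\rangle=e\cdot\exp(2i\theta)$ are
\begin{equation}\label{eqn:isotropy}
\lambda_\theta+A=e\sin2\theta,\qquad \langle P_r,P_\theta\rangle+\lambda-r\lambda_r=e\cos2\theta.
\end{equation}
The former is the first claim. Next, we have
\[
H(x_r,x_r)=\langle P_1,Q_1\rangle=\lambda_r,\qquad H(x_\theta,x_\theta)=\langle P_2,Q_2\rangle=\langle P,P_\theta\rangle+\lambda r.
\]
Since $\partial_r\langle P,P_\theta\rangle=A_\theta+2\langle P_r,P_\theta\rangle$, the latter identity in (\ref{eqn:isotropy}) gives
\[
S_r=A_\theta-(r^2\lambda_{rr}-r\lambda_r+\lambda)+2e\cos2\theta.
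\]
The bracket equals $r\,v_{tt}$, which proves the second claim.

Finally, the real part of $\langle Z_r,\bar Z_\theta\rangle$ is $2\langle x_r,x_\theta\rangle-e$.
It is also $\langle P_1,P_2\rangle+\langle Q_1,Q_2\rangle=2r\lambda_r+e\cos2\theta$.
So $\langle x_r,x_\theta\rangle=r\lambda_r+e\cos^2\theta$.
By (\ref{eqn:three}),
\[
H(x_\theta,x_\theta)+r^2\lambda_r\geq2r(r\lambda_r+e\cos^2\theta),
\]
which gives $S\geq-2r|e|$.
The upper bound for $S$ is clear.
\end{proof}

If $e=0$, the lemma says that $v_{tt}+v_{\theta\theta}=-S_r/r$ with $S\geq0$.
So $v$ is superharmonic when tested against $r^2k$, for functions $k\geq0$ that are nonincreasing in $r$.

\subsection{The error terms}

\begin{proposition}\label{prop:error}
For a moderate sequence, we have $v=L^{o(1)}$ for $L\leq r\leq2L$, and
\[
\int_{\mathfrak{m}}\int_{-\pi/2}^{\pi/2}\int_L^{2L}|e|\,\dd r\,\dd\theta\,\dd m\lesssim L^{2-\delta},\qquad
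\int_{\mathfrak{m}}\int_{-\pi/2}^{\pi/2}\int_L^{2L}H(x_\theta,x_\theta)\,\dd r\,\dd\theta\,\dd m\lesssim L^{3}.
\]
\end{proposition}

\begin{proof}
We use rescaled units. The range becomes $1\leq r\leq2$, and the two bounds become $L^{-\delta}$ and $1$.

Let $L^{-1/4}\leq\lambda\leq L^{1/4}$.
By (\ref{eqn:Q}), we have $\cos\theta\,(x\cdot\nabla u)=\lambda\,m\cdot x$.
Since $x\cdot\nabla u\geq u(x)-u(0)$, Lemma~\ref{lem:tropical}(1) gives $\cos\theta\,|x|\lesssim\lambda$.
Then $|\sin\theta|\,|x|\leq|Q|+\cos\theta\,|y|\lesssim\lambda$, so $|x|\lesssim\lambda$.
Here the condition $|x|\leq L$ of that lemma holds at $\theta=\pi/2$ and persists by continuity.
Conversely, $\lambda\lesssim|x|+|y|\lesssim|x|$.
Hence $\lambda r=x\cdot\nabla u=\lambda^2L^{o(1)}$.
Since $r$ is increasing in $\lambda$, the range $1\leq r\leq2$ is attained.
On it, $\lambda=L^{o(1)}$ and $Z$ is bounded.

Fix $\theta$.
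For $a\in\RR^d$, let $\hat a$ be the tangent vector to $\Sigma$ with $\dd Q(\hat a)=a$.
Put $\gamma(a,b):=\langle\dd P(\hat a),b\rangle$, so that $\gamma(a,a)=H(\hat a,\hat a)$.
In the coordinates $(\lambda,\theta)$, the partial derivatives of $Z$ are $\hat Q/\lambda$ and $-\hat P$.
Also $\gamma(Q_2,Q)=\langle P_2,Q\rangle=0$, with $Q_2=\lambda_\theta\mu-P$ as above.
Therefore
\[
|e|\,\dd r=\lambda^{-1}|E(\hat P,\hat Q)|\,\dd\lambda,\qquad
H(x_\theta,x_\theta)\,\dd r=\lambda^{-2}\big(\gamma(P,P)\gamma(Q,Q)-\gamma(P,Q)\gamma(Q,P)\big)\,\dd\lambda.
\]
Now fix $\lambda$ too.
Up to a bounded factor, integration over $m$ is integration over $Q\in\lambda B^{-1}\mathfrak{m}$.
The two densities above, and also $\gamma(x,x)$, are linear combinations of minors of $\partial P/\partial Q$ with bounded coefficients.
So their integrals in $Q$ are controlled by the area of a bounded part of $\Sigma$.
This area is bounded, because $x-\nabla u$ is a $1$-Lipschitz function of $x+\nabla u$.
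This proves the second estimate.
It also shows that the angles with $\cos\theta\leq L^{-\delta}$ contribute $\lesssim L^{-\delta}$ to the first.

Suppose $\cos\theta\geq L^{-\delta}$.
Then $\nabla u+\tan\theta\,Bx=\lambda m/\cos\theta$, so $x$ is $\delta$-admissible.
Put $H$ in Williamson normal form, and let $x_l,y_l$ be the components of $x,y$ in the $l$-th plane.
On this plane, $\partial Q/\partial x$ is a similarity with determinant
\[
D_l:=\sin^2\theta+h_l^2\cos^2\theta\in[1,h_l^2].
\]
Since $(P,Q)$ is a rotation of $(x,y)$, we get
\[
E(\hat P,\hat Q)=E(\hat x,\hat y)=\sum_l\frac{1-h_l^2}{D_l}\langle x_l,y_l\rangle=-\frac1{\cos^2\theta}\sum_l\Big(1-\frac1{D_l}\Big)\langle x_l,y_l\rangle.
\]
We have $\gamma(x,x)=\sum h_l|x_l|^2/D_l$.
By (\ref{eqn:three}), we also have $\sum|y_l|^2/h_l=\nabla u\cdot H^{-1}\nabla u\lesssim1$.
So $|\langle x_l,y_l\rangle|\lesssim(D_l\gamma(x,x))^{1/2}$.
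With $D:=\prod D_l$, it follows that
\[
|E(\hat P,\hat Q)|\lesssim L^{2\delta}\,(1-D^{-1})\,\big(1+\gamma(x,x)^{1/2}\big).
\]
Indeed, for $D\leq2$ we estimate the sum term by term.
For $D\geq2$ we write it as $\langle x,y\rangle-\sum\langle x_l,y_l\rangle/D_l$.

Finally, $(1-D^{-1})\,\dd Q=(D-1)\,\dd x\leq(\det H/\det B-1)\,\dd x$.
By Proposition~\ref{prop:defect} and Cauchy--Schwarz, $\int|E(\hat P,\hat Q)|\,\dd Q\lesssim L^{2\delta-5\delta}$.
Integrating over $\lambda$ and $\theta$ gives the first estimate.
\end{proof}

\section{The monodromy theorem}\label{sec:main}

\subsection{Gluing along the Donaldson--Thomas automorphism}

Fix a moderate sequence.
For $|j|=o(\log L)$, let $u_j$ be the averaged potential of $\varphi\circ\tau^j$.
Let $P^j(\lambda,\theta)$ be the function $P$ on the corresponding surface.

\begin{lemma}\label{lem:glue}
For $L^{1/3}\leq\lambda\leq L^3$, the difference $P^{j+1}(\lambda,-\frac\pi2)-P^j(\lambda,\frac\pi2)$ and its derivative in $\lambda$ are negligible.
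\end{lemma}

\begin{proof}
By definition,
\[
P^j(\lambda,\tfrac\pi2)=-B^{-1}\nabla u_j(\lambda\mu),\qquad P^{j+1}(\lambda,-\tfrac\pi2)=B^{-1}\nabla u_{j+1}(-\lambda\mu).
\]
Consider the tube in $T$ over a ball of fixed radius about $-\lambda\mu$.
There $\log|\hat y_i|=-\lambda m_i+O(1)$.
By (\ref{eqn:DT}), $\tau$ differs on this tube from $\log z\mapsto-\log z$ by $O(e^{-c\lambda})$, and so do the derivatives.
In the integral (\ref{eqn:u}) for $u_{j+1}$, change variables by $\tau$, which preserves the volume.
We find that $u_{j+1}(x)-u_j(-x)$ is $O(L^Ce^{-c\lambda})$ in $C^2$ near $-\lambda\mu$.
\end{proof}

\subsection{The Harnack inequality}

Define the \emph{distortion} of a potential by
\[
\Lambda_\varphi(R):=\max_{\{\rho\leq R\}}\max(\varphi/\rho^2,\ \rho^2/\varphi).
\]

\begin{theorem}\label{thm:degree}
There is a constant $C$, depending only on $M$, with the following property.
For every moderate sequence, and all integers $1\leq N=o(\log L)$, we have
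\[
\deg\tau^N\leq C\,\Lambda_\varphi(L^3)\qquad\text{for large }L.
\]
\end{theorem}

\begin{proof}
Put $D:=\deg\tau^N$ and $\Lambda:=\Lambda_\varphi(L^3)$. Both are $L^{o(1)}$.
Choose $i$ and a unit vector $x'$ such that $x'':=\tau_{\trop}^N(x')$ has $x''_i=D$.
Let $\mathfrak{m}'\subset\mathfrak{m}$ be the box where $1\leq m_i\leq2$ and $m_l\leq\frac1{4d}$ for $l\neq i$.
Since $|x''_l|\leq D$ for all $l$, we have $m\cdot x''\geq D/2$ on $\mathfrak{m}'$.

For $-2N\leq j\leq0$, place the surface of $u_j$ on the strip $|\theta-j\pi|\leq\pi/2$.
Then $v,e,A,S$ are piecewise smooth functions for $L^{1/2}\leq r\leq L^2$ and $-2\pi N\leq\theta\leq0$.
Proposition~\ref{prop:error} applies on each strip and on each dyadic range of $r$.

\smallskip
\noindent\emph{Step 1: Test functions.}
Let $c(t):=\cos((t-\log L)/N)$ for $|t-\log L|\leq\pi N/2$, and $c(t):=0$ otherwise.
Then $c''\geq-c/N^2$ as distributions.
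Let $\chi(r)$ be a standard cutoff that increases from $0$ to $1$ on $I:=[L^{1/2},2L^{1/2}]$.
Define
\[
k(r):=\chi(r)\int_r^\infty c(\log s)\,s^{-3}\,\dd s,\qquad \kappa(t):=r^2k(r).
\]
We have $k+r|k'|\lesssim r^{-2}$.
To the right of $I$, we have $k'\leq0$ and $\kappa(t)=\int_0^\infty e^{-2a}c(t+a)\,\dd a$, so that $\kappa''\geq-\kappa/N^2$.
On $I$, we have $0\leq k'\lesssim L^{-5/2}$ and $\kappa+|\kappa''|\lesssim L^{-1}$.
Also, $\int\kappa\,\dd t$ is bounded below by a positive constant.

Let $\zeta(\theta):=\sinh(\pi-|\theta+\pi N|/N)$ on $[-2\pi N,0]$, extended by zero.
It is smooth across the edges of the strips.
With $\delta_\theta$ the Dirac mass at $\theta$, it satisfies
\begin{equation}\label{eqn:zeta}
\zeta''-\zeta/N^2=\tfrac1N\big(\delta_0+\delta_{-2\pi N}-2\cosh\pi\cdot\delta_{-\pi N}\big).
\end{equation}

\smallskip
\noindent\emph{Step 2: Integration by parts.}
Multiply the second identity of Lemma~\ref{lem:surface} by $k\zeta$, integrate over all the strips, and use the first identity. We get
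\begin{equation}\label{eqn:weak}
\iint v\,(\kappa''\zeta+\kappa\zeta'')\,\dd t\,\dd\theta=\iint Sk'\zeta\,\dd r\,\dd\theta+\iint ek\,(2\zeta\cos2\theta-\zeta'\sin2\theta)\,\dd r\,\dd\theta+\mathcal{E}.
\end{equation}
Here $\mathcal{E}$ collects the boundary terms on the edges of the strips.
They are bounded multiples of the jumps of the line integrals $\int k(r)\langle P,\dd P\rangle$ and $\int k(r)\lambda\,\dd r$.
Parametrize these integrals by $\lambda$, and recall that $r=\langle P,\mu\rangle$.
By Lemma~\ref{lem:glue}, $\mathcal{E}$ is negligible.

Integrate (\ref{eqn:weak}) over $m\in\mathfrak{m}'$.
Where $k'\leq0$, use $S\geq-2r|e|$.
On $I$, use $S\leq H(x_\theta,x_\theta)$.
By Proposition~\ref{prop:error}, the right side is at most $L^{-\delta/2+o(1)}$.
Define
\[
\bar v(\theta):=\int_{\mathfrak{m}'}\int v\,\kappa\,\dd t\,\dd m\Big/\int_{\mathfrak{m}'}\int\kappa\,\dd t\,\dd m.
\]
Now use the lower bounds for $\kappa''$, the identity (\ref{eqn:zeta}), and $0<v\lesssim1$. We obtain
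\begin{equation}\label{eqn:Harnack}
\bar v(0)\leq2\cosh\pi\cdot\bar v(-\pi N)+L^{-\delta/3}.
\end{equation}

\smallskip
\noindent\emph{Step 3: The two sides of \textup{(\ref{eqn:Harnack})}.}
On the center line of the $j$-th strip, we have $\nabla u_j(x)=\lambda m$ and $r=m\cdot x$.

Take $j=0$.
As in Lemma~\ref{lem:tropical}(1), we have $u(x)\geq|x|^2/(C\Lambda)$ and $u(0)\leq C\Lambda$.
So $\lambda r\geq u(x)-u(0)\geq r^2/(C\Lambda)$ on the support of $k$.
Thus $\bar v(0)\geq1/(C\Lambda)$.

Take $j=-N$, and let $L^{1/3}\leq R\leq L^2$.
For each of the chosen generators $f$ of $\mathcal{O}(M)$, we have
\[
(f\circ\tau^{-N})^{\trop}(Rx'')=f^{\trop}(Rx')\leq CR.
\]
The exponents of $f\circ\tau^{-N}$ and the logarithms of its coefficients are at most $C^N=L^{o(1)}$.
So $\rho\circ\tau^{-N}\leq CR$ over the unit ball about $Rx''$, and $u_{-N}(Rx'')\leq C_1\Lambda R^2$.
The point $x$ maximizes $\lambda m\cdot x-u_{-N}(x)$, and $u_{-N}\geq0$.
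Hence
\[
\lambda r\geq\lambda R\,m\cdot x''-u_{-N}(Rx'')\geq\lambda RD/2-C_1\Lambda R^2.
\]
The choice $R=\lambda D/(4C_1\Lambda)$ lies in the allowed range, and gives $\lambda r\geq\lambda^2D^2/(16C_1\Lambda)$.
Thus $\bar v(-\pi N)\leq C\Lambda/D^2$.

Since $\Lambda=L^{o(1)}$, the inequality (\ref{eqn:Harnack}) now gives $D^2\leq C\Lambda^2$.
\end{proof}

\subsection{Proof of the Main Theorem}

Each potential below is normalized by Lemma~\ref{lem:normalize}, and a constant is added to make it at least $1$.

\smallskip
\noindent(1).
Suppose that such metrics exist for a sequence of exponents $\epsilon\to0$.
Their potentials satisfy $C_\epsilon^{-1}\rho^{2-\epsilon}\leq\varphi\leq C_\epsilon\rho^{2+\epsilon}$ on $M$.
Choose $L=L(\epsilon)$ so large that $C_\epsilon\leq L^\epsilon$ and $\epsilon\log L\to\infty$.
This gives a moderate sequence with $\Lambda_\varphi(L^3)\leq L^{4\epsilon}$.
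Take $N=\lceil\sqrt\epsilon\log L\rceil$.
By (\ref{eqn:degree}) and Theorem~\ref{thm:degree},
\[
h(\tau)\sqrt\epsilon\log L\leq C+4\epsilon\log L.
\]
Letting $\epsilon\to0$, we obtain $h(\tau)=0$.

\smallskip
\noindent(2).
Keep $\varphi$ fixed, let $N\to\infty$, and take $L=e^{N^2}$.
Then $\Lambda_\varphi(L^3)$ is at most a polynomial in $N$.
Apply Theorem~\ref{thm:degree}.

\smallskip
\noindent(3).
The same choice shows that $\deg\tau^N$ is bounded independently of $N$.
So the cluster variables $z_i\circ\tau^N$, $N\geq0$, have only finitely many $g$-vectors.
A cluster variable is determined by its $g$-vector \cite{DWZ10}.
Hence two distinct powers of $\tau$ coincide. \qed

\medskip
The Corollary follows from part (1), Proposition~\ref{prop:Betti}, Lemma~\ref{lem:tree} and Example~\ref{ex:pretzel}.

\begin{remark}
For an acyclic quiver, $h(\tau)$ is the logarithm of the spectral radius of the Coxeter matrix \cite{IK24}.
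So part (1) applies to every cluster variety, in the sense of Definition~\ref{def:cluster}, whose quiver is acyclic and of wild representation type.
\end{remark}

\begin{remark}\label{rem:limits}
We list what is not proved here.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item We do not exclude hyperk\"ahler metrics that are incomplete, whose K\"ahler form has no global potential, or whose potential grows at a different rate.
\item We prove no converse. In particular, we have not verified the predicted growth of the potential for the Biquard--Boalch metrics on wild character varieties.
\item For links with several components, the exchange matrix is singular. Our argument needs $d$ log-canonical regular functions on $\MB(\beta)$, so it does not cover these links as it stands.
\end{enumerate}
\end{remark}

\end{document}
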